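\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\mathscr H}
\newcommand{\LIP}{\operatorname{LIP}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\SP}{\#\mathrm P}

\begin{document}

\title{Face numbers of fundamental polytopes of arbitrary finite metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite metric spaces, polytopes, networks, counting complexity}

\begin{abstract}
Delucchi and Hoessly determined the face numbers of the fundamental polytopes of tree-like metric spaces. We remove the hypothesis of being tree-like.
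\begin{itemize}
\item We give a cancellation-free formula for the face numbers of every finite metric space, as a sum over marked spanning trees of any network that represents it.
\item We determine for which minor-closed classes of networks these numbers can be computed in polynomial time; for all others the problem is $\SP$-hard. It is also $\SP$-hard for strict metrics that satisfy a single degeneracy equation.
\item We show that $n$-point metric spaces have $2^{\Theta(n^3)}$ combinatorial types, which closes the gap in the bounds of Gordon and Petrov.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Face numbers of metric spaces}
Vershik \cite[Problem 1]{Ver} attached to each finite metric space its \emph{fundamental polytope}, the unit ball of the Kantorovich--Rubinstein norm. Its polar is the \emph{Lipschitz polytope}. His first two questions ask for the $f$-vector in terms of linear inequalities on the distances, and for the asymptotic number of combinatorial types.

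The first question has been answered at two opposite ends of the metric cone. Delucchi and Hoessly \cite{DH} treated tree-like metrics, and Gordon and Petrov \cite{GP} treated generic ones. Delucchi, K\"uhne and M\"uhlherr counted the edges of the fundamental polytope of a strict metric and left the rest of its $f$-vector open \cite[Question 1.3]{DKM}. As for the second question, the logarithm of the number of types was placed between $c_1n^2$ and $c_2n^3\log n$ in \cite{GP}.

Here we extend the formula of \cite{DH} to all finite metric spaces, find out how far it can be evaluated efficiently, and determine the order of that logarithm.

\subsection{Networks and shortest paths}
The method of \cite{DH} needs the Lipschitz polytope to be a zonotope, so that a matroid governs its faces. We keep only the idea of representing the metric by a weighted graph with unlabeled vertices. In the presence of cycles the face numbers depend on the weights, and the polytope can be very degenerate. We therefore replace its faces by pairwise disjoint full-dimensional polytopes, one for each face. Each of these has a highest point, which solves a shortest path problem and can be recognized by local conditions. We then count the highest points.

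\subsection{Structure of the paper and main results}
Section \ref{s:pre} fixes the terminology, and Section \ref{s:lip} describes the faces of the Lipschitz polytope in terms of a network. Our results are the following.
\begin{itemize}
\item[(1)] Theorem \ref{t:main} gives all face numbers of every finite metric space. It has one term for each marked spanning tree of the network, and the term depends only on the signs of certain sums of weights around the fundamental cycles. If the network is a tree, this is the formula of \cite{DH} (Example \ref{e:tree}).
\item[(2)] If the blocks of the network are complete graphs with generic metrics, there is a closed formula that does not involve the weights (Theorem \ref{t:block}). Tree-like metrics and generic metrics are its two extreme cases.
\item[(3)] On a minor-closed class of networks, the face numbers can be computed in polynomial time if cycle lengths are bounded (weights in binary), resp.\ if treewidth is bounded (weights in unary). In every other case the problem is $\SP$-hard (Theorem \ref{t:dich}).
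\item[(4)] The problem is $\SP$-hard already for strict metrics lying on exactly one hyperplane of the Wasserstein arrangement of \cite{DKM} (Theorem \ref{t:tie}). So the formula in (1), which has exponentially many terms, answers \cite[Question 1.3]{DKM}, and no answer can be evaluated in polynomial time unless $\mathrm{FP}=\SP$.
\item[(5)] There are $2^{\Theta(n^3)}$ combinatorial types of metrics on $n$ points, and the same holds for generic metrics (Theorem \ref{t:types}). We do not determine the constant in the exponent.
\end{itemize}

\subsection{Related work}
Faces are encoded by digraphs in \cite{GP} and, under the name of downhill graphs, in \cite{OO}. For unit weights, the passage from a graph to a subset of its vertices by a projection appears in \cite{DDM}. Facet counts for particular families of unweighted graphs, and their multiplicativity at labeled cut vertices, can be found in \cite{DDM,BB}. Weighted cycles are related to Bier spheres in \cite{JTZ}. Counting the vertices of a general polytope has long been known to be $\SP$-hard \cite{Lin}. Our powers of two in Section \ref{s:comp} are a form of the lexicographic perturbation used in linear programming.

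Counting problems close to (5) are studied by Santos \cite{San} for regular triangulations of products of simplices, and recently by Allamigeon, Chen, Gaubert and Goaoc \cite{ACGG} for coherent matching fields. Section \ref{s:types} also works with optimal matchings and may overlap with the estimates of \cite{ACGG}; we have not compared the two in detail. Counting sign patterns in stages, as we do there, is familiar from bounds on VC-dimension \cite{BMM}.

\section{The objects involved}\label{s:pre}

\subsection{Metric spaces and polytopes}
Throughout, $(X,d)$ is a metric space with $n\ge2$ points, and $\one_x$ denotes a standard basis vector. The fundamental polytope and the Lipschitz polytope are
\[
P_d(X)=\conv\Big\{\frac{\one_x-\one_y}{d(x,y)} : x\ne y\Big\},
\]
\[
\LIP(X,d)=\{g\in\R^X/\R\one : g(x)-g(y)\le d(x,y)\text{ for all }x,y\},
\]
where $\R\one$ is the line of constant functions. They are polar to each other and have dimension $n-1$. The face numbers of both are recorded by
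\[
F_d(t):=\sum_{i=0}^{n-1}f_i^{\LIP(X,d)}\,t^i=\sum_{i=0}^{n-1}f^{P_d(X)}_{n-2-i}\,t^i .
\]
In particular, $F_d(0)$ is the number of facets of $P_d(X)$. Lipschitz polytopes of pseudometrics are covered by identifying points at distance zero.

The metric is \emph{strict} if all triangle inequalities among three distinct points are strict. It is \emph{generic} if moreover $P_d(X)$ is simplicial. A \emph{tie} is an even cycle of the complete graph $K_X$ whose two perfect matchings have the same total length. The ties of $d$ correspond to the hyperplanes of the Wasserstein arrangement \cite{DKM} that contain $d$.

\subsection{Networks}
\begin{definition}
An \emph{$X$-network} is a finite connected simple graph $G=(V,E)$ with $X\subseteq V$, together with weights $w:E\to\R_{>0}$. It \emph{represents} $d$ if $d$ is the restriction to $X$ of its shortest path metric. The vertices in $U:=V\setminus X$ are \emph{unlabeled}.
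\end{definition}

Every metric is represented by $K_X$ with $w=d$. The tree-like metrics are those represented by a tree. The \emph{blocks} of $G$ are its bridges and its maximal $2$-connected subgraphs.

A \emph{partial orientation} $H$ of $G$ is a digraph on $V$ obtained by orienting some edges and omitting the others, which we call \emph{slack}. Let $c(H)$ be its number of connected components, with directions ignored and isolated vertices included. Consider the polytope
\[
Q(G):=\{g\in\R^V/\R\one : |g(u)-g(v)|\le w(uv)\text{ for all }uv\in E\}.
\]
The \emph{tight digraph} of $g\in Q(G)$ is the partial orientation in which $u\to v$ if and only if $g(u)-g(v)=w(uv)$. It has no directed cycle. Let $\HH(G)$ be the set of all tight digraphs.

A tight digraph lists the inequalities that are active at $g$. Hence $\HH(G)$ is in bijection with the nonempty faces of $Q(G)$. The face belonging to $H$ is parallel to the space of functions that are constant on the components of $H$, and has dimension $c(H)-1$. Its normal cone is generated by the vectors $\one_u-\one_v$ with $u\to v$.

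\subsection{Optimal bijections}
A set of arcs is \emph{admissible} if it is contained in a member of $\HH(K_X)$. A bijection $\pi:I\to J$ between subsets of $X$ is \emph{optimal} if it minimizes $\sum_{x\in I}d(x,\pi(x))$ among all bijections $I\to J$.

\begin{theorem}[{Gordon--Petrov \cite[Theorems 1, 3, 5 and Corollary 1]{GP}}]\label{t:GP}\leavevmode
\begin{itemize}
\item[(a)] A set of arcs with distinct tails and distinct heads is admissible if and only if it is an optimal bijection. An arbitrary set of arcs is admissible if and only if all its subsets of this kind are.
\item[(b)] Let $d$ be strict. Then all $n(n-1)$ defining points of $P_d(X)$ are vertices, and no member of $\HH(K_X)$ contains a directed path with two arcs. Thus every undirected cycle in such a member is a tie. The metric is generic if and only if all members of $\HH(K_X)$ are forests.
\item[(c)] If $d$ is generic, then $F_d(0)=\binom{2n-2}{n-1}$.
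\end{itemize}
\end{theorem}

\section{Lipschitz polytopes of networks}\label{s:lip}

Fix an $X$-network $G$ representing $d$. A \emph{source} of a digraph is a vertex with outgoing but no incoming arcs, and a \emph{sink} is the reverse. For a partial orientation $H$ and $u\in U$ put
\[
\omega_u(H):=\begin{cases}
0&\text{if $u$ is a source or a sink of $H$,}\\
t^{-1}&\text{if $u$ is isolated in $H$,}\\
1&\text{otherwise.}
\end{cases}
\]

\begin{proposition}\label{p:faces}
The nonempty faces of $\LIP(X,d)$ are in bijection with the members of $\HH(G)$ that have no unlabeled source or sink. Moreover,
\begin{equation}\label{q:faces}
F_d(t)=\sum_{H\in\HH(G)}t^{c(H)-1}\prod_{u\in U}\omega_u(H).
\end{equation}
\end{proposition}

\begin{proof}
Restriction to $X$ maps $Q(G)$ onto $\LIP(X,d)$, since $g\in\LIP(X,d)$ is extended by $v\mapsto\min_{x\in X}(g(x)+\operatorname{dist}_G(x,v))$. Taking preimages therefore identifies the nonempty faces of $\LIP(X,d)$ with those faces of $Q(G)$ that are the exact set of maximizers of a functional vanishing on $U$.

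The face belonging to $H$ is of this kind if and only if the relative interior of its normal cone contains such a functional. That is, some vector $\sum_{u\to v}\lambda_{uv}(\one_u-\one_v)$ with all $\lambda_{uv}>0$ must vanish on $U$. This is impossible if $H$ has an unlabeled source or sink. If it has none, then, as $H$ is acyclic, each arc lies on a directed path with both ends in $X$. Adding up one such path for each arc gives suitable $\lambda_{uv}$.

The dimension of the image face is one less than the number of components of $H$ that meet $X$. A component with an arc has a source, and so meets $X$. The components that miss $X$ are thus the isolated unlabeled vertices, and \eqref{q:faces} follows.
\end{proof}

The next statement takes the place of the parallel connections of \cite{DH}. For a block $B$ and $S,S'\subseteq U$, let $F_B^{S,S'}(t)$ be the sum of $t^{c(H)-1}$ over all $H\in\HH(B)$ in which no arc has its head in $S$ and no arc has its tail in $S'$.

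\begin{proposition}\label{p:blocks}
With $B$ ranging over the blocks of $G$,
\begin{equation}\label{q:blocks}
F_d(t)=\sum_{S,S'\subseteq U}(-1)^{|S|+|S'|}\,(1+t^{-1})^{|S\cap S'|}\prod_B F_B^{S,S'}(t).
\end{equation}
\end{proposition}

\begin{proof}
Restriction to the blocks is a linear isomorphism $Q(G)\cong\prod_BQ(B)$. Hence $\HH(G)=\prod_B\HH(B)$, and $c(H)-1$ is additive over the blocks. Let $\alpha_u$ and $\beta_u$ be the indicators that $u$ has no incoming, resp.\ no outgoing, arc. Checking the four cases shows
\[
\omega_u=1-\alpha_u-\beta_u+(1+t^{-1})\alpha_u\beta_u .
\]
Insert this in \eqref{q:faces}, expand, and note that $\alpha_u$ and $\beta_u$ factor over the blocks.
\end{proof}

\section{Computation of face numbers}\label{s:comp}

Formula \eqref{q:faces} still presupposes the list of faces of $Q(G)$. We now produce this list explicitly.

\subsection{Separating the faces}
Fix a root $r\in V$. Let $\gamma$ be the least among the weights $w(e)$ and the nonzero numbers $|\sum_{e\in C}\pm w(e)|$, where $C$ is a cycle of $G$ and the signs are arbitrary. Choose positive numbers $\delta_e,\varepsilon_e$ for $e\in E$ such that
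\begin{equation}\label{q:pert}
\varepsilon_e>\sum_{f\in E}\delta_f\quad\text{for all }e,\qquad\qquad \sum_{e\in E}(\delta_e+\varepsilon_e)<\gamma .
\end{equation}
For an edge $e$ of weight $w$, the intervals
\[
I_e^-=[-w-\delta_e,-w+\delta_e],\quad I_e^0=[-w+\varepsilon_e,w-\varepsilon_e],\quad I_e^+=[w-\delta_e,w+\delta_e]
\]
are nonempty and pairwise disjoint. Their union $I_e$ is symmetric about $0$.

\begin{definition}
Let $Y$ be the set of all $g:V\to\R$ with $g(r)=0$ and $g(u)-g(v)\in I_{uv}$ for every edge $uv$. For $g\in Y$, let $H[g]$ be the partial orientation in which $u\to v$ if and only if $g(u)-g(v)\in I^+_{uv}$. A neighbor $u$ \emph{supports} $v$ if $g(v)-g(u)$ is the right endpoint of one of $I_{uv}^-,I_{uv}^0,I_{uv}^+$. We call $g\in Y$ \emph{pinned} if every $v\neq r$ is supported by some neighbor.
\end{definition}

\begin{lemma}\label{l:pin}
The map $g\mapsto H[g]$ is a bijection from the pinned functions onto $\HH(G)$. For $g\in Y$, the relation ``supports'' has no directed cycle, not even of length two.
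\end{lemma}

\begin{proof}
Let $H$ be any partial orientation. For an edge $e=uv$, put $\ell_0(u,v)=-w(e)$ if $u\to v$, and $\ell_0(u,v)=w(e)$ otherwise. Define
\[
\ell(u,v)=\begin{cases}\ell_0(u,v)+\delta_e&\text{if $e$ is oriented in $H$,}\\
\ell_0(u,v)-\varepsilon_e&\text{if $e$ is slack.}\end{cases}
\]
The set $Y_H=\{g\in Y:H[g]=H\}$ is given by $g(r)=0$ and the inequalities $g(v)-g(u)\le\ell(u,v)$ for all ordered pairs of neighbors. Recall that such a system is solvable if and only if no closed walk has negative length. It suffices to test the cycles of $G$, in both directions, and the walks $u,v,u$. The latter have $\ell$-length $2\delta_e$ or $2(w(e)-\varepsilon_e)$, which is positive.

On the other hand, $H\in\HH(G)$ means that the system $g(v)-g(u)\le\ell_0(u,v)$ has a solution that is strict on all slack edges. Apply the same criterion after shortening the slack edges by an arbitrarily small amount. We find that $H\in\HH(G)$ if and only if
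\begin{itemize}
\item[$(*)$] every cycle has nonnegative $\ell_0$-length, and every cycle through a slack edge has positive $\ell_0$-length.
\end{itemize}
If the $\ell_0$-length of a cycle is nonzero, then by \eqref{q:pert} its $\ell$-length has the same sign. If it is zero, then by \eqref{q:pert} the $\ell$-length is negative when the cycle has a slack edge, and positive when it has none. So $(*)$ holds if and only if $Y_H\ne\emptyset$, and in that case every nontrivial closed walk has positive $\ell$-length.

For $g\in Y_H$, the vertex $u$ supports $v$ if and only if $g(v)-g(u)=\ell(u,v)$. A directed cycle of supports would be a closed walk of length zero, so there is none.

It remains to show that a nonempty $Y_H$ contains exactly one pinned function. Let $g_H(v)$ be the least $\ell$-length of a walk from $r$ to $v$. Then $g_H$ belongs to $Y_H$ and is pinned, and $g\le g_H$ for all $g\in Y_H$. If $g\in Y_H$ is pinned, then following supports backwards from $v$ leads to $r$. Thus $g(v)$ is the $\ell$-length of a path from $r$ to $v$, and $g\ge g_H$.
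\end{proof}

\subsection{A formula for every metric space}
Number the edges $e_1,\dots,e_m$ and set
\[
\eta=2^{-2m-1}\gamma,\qquad \delta_{e_i}=2^i\eta,\qquad\varepsilon_{e_i}=2^{m+i}\eta .
\]
These numbers satisfy \eqref{q:pert}.

\begin{definition}
A \emph{marked tree} is a spanning tree $T$ of $G$, rooted at $r$, with a map $\sigma:E(T)\to\{-,0,+\}$. Its \emph{height function} $g=g_{T,\sigma}$ is given by $g(r)=0$ and, for each edge $e$ from a parent $u$ to a child $v$,
\[
g(v)-g(u)=\max I_e^{\sigma(e)}=\begin{cases}
-w(e)+\delta_e&\text{if }\sigma(e)=-,\\
\phantom{-}w(e)-\varepsilon_e&\text{if }\sigma(e)=0,\\
\phantom{-}w(e)+\delta_e&\text{if }\sigma(e)=+.
\end{cases}
\]
\end{definition}

We write $[\mathcal A]$ for $1$ if the statement $\mathcal A$ holds, and for $0$ otherwise.

\begin{theorem}\label{t:main}
Let $(X,d)$ be any finite metric space and let $G$ be any $X$-network representing it. Then
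\begin{equation}\label{q:main}
F_d(t)=\sum_{(T,\sigma)}t^{|\sigma^{-1}(0)|}\prod_{uv\in E\setminus E(T)}\big[\,g_{T,\sigma}(u)-g_{T,\sigma}(v)\in I_{uv}\,\big]\ \prod_{u\in U}\omega_u\big(H[g_{T,\sigma}]\big).
\end{equation}
The sum runs over all marked trees, and the last product is evaluated only when all brackets equal $1$. Every nonzero term is a monomial $t^i$, and these terms correspond bijectively to the $i$-dimensional faces of $\LIP(X,d)$.
\end{theorem}

\begin{proof}
All brackets equal $1$ if and only if $g_{T,\sigma}\in Y$. In that case $g_{T,\sigma}$ is pinned, because parents support their children. Conversely, let $g$ be pinned and choose one supporting neighbor for each $v\ne r$. By Lemma \ref{l:pin} these choices form a spanning tree rooted at $r$, so $g=g_{T,\sigma}$ for some marked tree. In view of Lemma \ref{l:pin} and Proposition \ref{p:faces}, it suffices to prove two claims whenever $g=g_{T,\sigma}\in Y$:
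\begin{itemize}
\item[(i)] $g$ determines $(T,\sigma)$;
\item[(ii)] $c(H[g])-1=|\sigma^{-1}(0)|$.
\end{itemize}
Let $e=uv$ be an edge outside $T$, and let $P$ be the path in $T$ from $u$ to $v$. Summing along $P$ gives $g(v)-g(u)=a+p$, where, with suitable signs,
\[
a=\sum_{f\in P}\pm w(f),\qquad p=\sum_{f\in P,\ \sigma(f)\ne0}\pm\delta_f\ +\sum_{f\in P,\ \sigma(f)=0}\pm\varepsilon_f .
\]
Since $P\cup\{e\}$ is a cycle, each of the numbers $a\pm w(e)$ is zero or has absolute value at least $\gamma$.

Suppose that $a+p$ is an endpoint of one of the three intervals of $e$. Then one of $a\pm w(e)$ equals $-p\pm\delta_e$ or $-p\pm\varepsilon_e$. Each of the latter numbers is $\eta$ times a nonempty signed sum of distinct powers of two. It is therefore nonzero, and its absolute value is less than $\gamma$, a contradiction. So supports occur only along edges of $T$. By Lemma \ref{l:pin}, a child does not support its parent. Hence the parent of $v$ is the only vertex supporting $v$. This determines $T$, and then $\sigma$, which proves (i).

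Now suppose that $e$ is oriented in $H[g]$. Then $|a\pm w(e)+p|\le\delta_e$ for one choice of sign. As $|p|+\delta_e<\gamma$, this forces $a\pm w(e)=0$, and so $|p|\le\delta_e$. If $P$ had an edge marked $0$, the second sum in $p$ would be a nonzero multiple of $2^{m+1}\eta>\sum_{f\in E}\delta_f$, which would give $|p|>\delta_e$. So $P$ has no edge marked $0$. The components of $H[g]$ are therefore those of $T$ with the edges marked $0$ removed. This proves (ii).
\end{proof}

\begin{remark}
The value of $\gamma$ is not needed in order to use \eqref{q:main}. The position of $a+p$ relative to the three intervals of $e$ is decided by the signs of $a\pm w(e)$ and, if one of these vanishes, by comparing powers of two. For $G=K_X$ the last product in \eqref{q:main} is empty. The formula then expresses the $f$-vector through linear inequalities on the values of $d$, as requested in \cite{Ver}.
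\end{remark}

\begin{example}
Let $G$ be a triangle with unit weights and $X=V$. The spanning tree centered at $r$ contributes $t^2+2t+2$, and each of the other two contributes $2t+2$. The total $t^2+6t+6$ counts the faces of a hexagon.
\end{example}

\subsection{Formulas that do not depend on the weights}

\begin{example}[Tree-like metrics]\label{e:tree}
If $G$ is a tree, then \eqref{q:main} has no brackets and is a sum over all partial orientations. Group these by their set $K$ of oriented edges. Orient each component of $K$ vertex by vertex, moving away from a root. At an unlabeled vertex of degree $k>0$ in $K$, a fraction $1-2^{1-k}$ of the choices creates neither a source nor a sink, whatever the earlier choices were. Thus
\[
F_d(t)=\sum_{K\subseteq E}t^{\lambda(K)-1}\,2^{|K|}\prod_{u\in U,\ \deg_K(u)>0}\big(1-2^{1-\deg_K(u)}\big),
\]
where $\lambda(K)$ is the number of components of $(V,K)$ that meet $X$. Subgraphs with an unlabeled leaf contribute zero. Collecting equal terms gives the formula of \cite[\S4.2]{DH}.
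\end{example}

\begin{theorem}\label{t:block}
Suppose that each block $B$ of $G$ is a complete graph, possibly a single edge, on which $w$ is a generic metric. Put
\[
k=|V(B)|,\quad a=|V(B)\setminus S'|,\quad b=|V(B)\setminus S|,\quad z=|V(B)\cap S\cap S'|.
\]
Then $F_d$ is given by \eqref{q:blocks}, where $F_B^{S,S'}(t)=t^{k-1}$ if $ab=0$, and otherwise
\[
F_B^{S,S'}(t)=t^z\sum_{j\ge0}\binom{a-1}{j}\binom{b-1}{j}(1+t)^{k-z-1-j}.
\]
\end{theorem}

\begin{proof}
If $ab=0$, only the empty digraph is counted. Otherwise we count lattice points, refining the argument by unimodular triangulations in \cite{GP}. Let $M$ be the set of integer vectors $\mu$ on $V(B)$ with sum zero that are nonnegative on $S$ and nonpositive on $S'$.

Each $\mu\in M$ lies in the relative interior of the normal cone of exactly one $H\in\HH(B)$. By Theorem \ref{t:GP}(b), $H$ is a forest in which every vertex is a source, a sink or isolated. The integer points in that relative interior are therefore uniquely of the form $\mu=\sum_{u\to v}\lambda_{uv}(\one_u-\one_v)$ with positive integers $\lambda_{uv}$, and $\sum\lambda_{uv}=\|\mu\|_1/2$. Such a point is positive exactly at the sources and negative exactly at the sinks. So it lies in $M$ if and only if $H$ is counted by $F_B^{S,S'}$. Since $H$ has $k-c(H)$ arcs, summing over these $H$ gives
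\[
\sum_{\mu\in M}y^{\|\mu\|_1/2}=\sum_H\Big(\frac y{1-y}\Big)^{k-c(H)} .
\]

Now consider pairs $(\alpha,\beta)$ of nonnegative integer vectors with equal sums, supported on $V(B)\setminus S'$ and $V(B)\setminus S$ respectively. Such a pair is equivalent to the data of $\mu=\alpha-\beta\in M$ and $\min(\alpha,\beta)$. The latter is an arbitrary nonnegative integer vector on the $a+b-k+z$ vertices outside $S\cup S'$. Hence
\begin{align*}
\sum_{\mu\in M}y^{\|\mu\|_1/2}&=(1-y)^{a+b-k+z}\sum_{i\ge0}\binom{i+a-1}{i}\binom{i+b-1}{i}y^i\\
&=(1-y)^{-(k-z-1)}\sum_{j\ge0}\binom{a-1}j\binom{b-1}jy^j ,
\end{align*}
by Euler's transformation of ${}_2F_1(a,b;1;y)$. Equate the two rational functions, put $y=1/(1+t)$ and multiply by $t^{k-1}$.
\end{proof}

\section{A characterization of tractability}

For a class $\mathscr G$ of graphs, we consider the problem of computing $F_d$ from an $X$-network with $G\in\mathscr G$ and positive integer weights. Hardness refers to polynomial-time Turing reductions. We use that the following counting problems are $\SP$-hard:
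\begin{itemize}
\item sign vectors $s\in\{\pm1\}^k$ with $\sum s_ia_i=0$, for positive integers $a_i$ given in binary (the counting version of Partition, see \cite{Sim});
\item Eulerian orientations of planar $4$-regular multigraphs \cite{GW};
\item bases of a transversal matroid given by a bipartite graph \cite{CPV}.
\end{itemize}

\subsection{Minor-closed classes of networks}

\begin{theorem}\label{t:dich}
Let $\mathscr G$ be closed under taking minors.
\begin{itemize}
\item[(a)] With weights in binary, $F_d$ is computable in polynomial time if the cycles of the graphs in $\mathscr G$ have bounded length.
\item[(b)] With weights in unary, $F_d$ is computable in polynomial time if $\mathscr G$ has bounded treewidth.
\end{itemize}
In either case, if the condition fails, then computing $F_d(0)$ is $\SP$-hard, even for $X=V$.
\end{theorem}

\begin{proof}
\emph{The algorithm.} By interpolation, it suffices to compute $F_d(q)$ for $q=1,\dots,n$. Root each block $B$ at its vertex $r_B$ closest to $r$. With $m=|E|$, take $\delta_e=\delta:=(m+2)^{-2}$ and $\varepsilon_e=(m+1)\delta$ for all $e$. Since the weights are integers, \eqref{q:pert} holds in every block. By the proof of Lemma \ref{l:pin}, the values of a pinned function on $B$ have the form $\lambda+\kappa\delta$. Here $\lambda$ is a signed sum of the weights along a path in $B$, and $\kappa$ is an integer with $|\kappa|\le m(m+1)$. Let $D_B$ be a finite set containing all these numbers.

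Give each $v\in V(B)$ a state $(g(v),\chi(v),p(v))\in D_B\times\{1,\dots,q\}\times\{0,1\}$, the state of $r_B$ being $(0,1,0)$. Call an assignment \emph{valid} if, for all ordered pairs $(u,v)$ of neighbors,
\begin{itemize}
\item $g(u)-g(v)\in I_{uv}$;
\item if $g(u)-g(v)\in I^+_{uv}$, then $\chi(u)=\chi(v)$, $v\notin S$ and $u\notin S'$;
\item if $p(v)=1$, then $u$ does not support $v$.
\end{itemize}
We claim that
\[
F_B^{S,S'}(q)=\sum_{(g,\chi,p)\text{ valid}}\ \prod_{v}(-1)^{p(v)} .
\]
Indeed, fix $g\in Y$ such that $H[g]$ meets the conditions on $S$ and $S'$. There are $q^{c(H[g])-1}$ choices of $\chi$. The signed sum over $p$ is $\prod_{v\ne r_B}(1-[v\text{ is unsupported}])$, which is the indicator that $g$ is pinned. The claim now follows from Lemma \ref{l:pin}.

Add to the state of each unlabeled vertex its membership in $S$ and $S'$. The coefficient in \eqref{q:blocks} is a product with one factor for each unlabeled vertex. We evaluate \eqref{q:blocks} block by block, moving towards $r$. For each block $B$, sum over the states of all its vertices other than $r_B$. The result depends only on the membership of $r_B$ in $S$ and $S'$, and becomes an additional factor at that vertex. At the end, sum over the membership of $r$.

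Each step sums a product of vertex and edge factors on $B$, with at most $8q|D_B|$ states per vertex. If $B$ has treewidth at most a constant $k$, a tree decomposition can be found in linear time \cite{Bod}. Eliminating variables along it \cite{Dec} takes $|V|^{O(1)}(8q|D_B|)^{k+1}$ operations on rational numbers of polynomial size.

In case (b), let $\lambda$ range over all integers with $|\lambda|\le\sum_ew(e)$; then $|D_B|$ is polynomial in the input size. In case (a), suppose all cycles have length at most $c$. Then every path inside a block has at most $c^2$ edges \cite{Dir}. So the values of $\lambda$ can be listed in polynomial time. Moreover, the paths from the root in a depth-first search tree of $B$ form a tree decomposition of width at most $c^2$.

\smallskip
\emph{Hardness in (a).} If cycle lengths are unbounded, then $\mathscr G$ contains all cycles. Consider a cycle with weights $a_1,\dots,a_k$, where $k\ge3$. Let $N$ be the number of sign vectors with $\sum s_ia_i=0$. Let $N'$ be the number of pairs consisting of an index $i$ and signs $(s_j)_{j\ne i}$ with $|\sum_{j\ne i}s_ja_j|<a_i$. Vertices of the Lipschitz polytope correspond to connected tight digraphs, which on a cycle are those with at most one slack edge. So there are $v_1=N+N'$ vertices.

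Now insert a further edge of weight $1/2$; doubling all weights makes them integers again. A connected tight digraph now has exactly one slack edge. This is the new edge in $N$ cases. If it is the $i$-th edge, the new edge has two possible orientations when $|\sum_{j\ne i}s_ja_j|<a_i$, one when equality holds, and none otherwise. Equality holds for exactly $kN$ pairs. So there are $v_2=(k+1)N+2N'$ vertices, and $N=(v_2-2v_1)/(k-1)$.

\smallskip
\emph{Hardness in (b).} A minor-closed class of unbounded treewidth contains all planar graphs \cite{RS}. Let $\Gamma$ be a connected plane $4$-regular multigraph. Its dual is bipartite. Let $G$ be this dual with parallel edges merged, with unit weights and $X=V$. A vertex $g$ of $Q(G)$ has a connected tight digraph. So, normalized by $g(r)=0$, it is even on one side of $G$ and odd on the other. The vertices of $Q(G)$ are therefore exactly the functions that change by $\pm1$ along every edge. By the classical height function correspondence, these are in bijection with the Eulerian orientations of $\Gamma$: orient each edge so that the higher face is on its left.
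\end{proof}

Part (b) applies, for instance, to outerplanar networks, and to networks whose blocks have bounded cyclomatic number (the level-$k$ networks of phylogenetics).

\subsection{Strict metrics with a single tie}
All strict metrics on $n$ points without ties have the same $f$-vector \cite{GP}. A single tie is enough to make the problem hard.

Let $\Gamma$ be a bipartite graph with vertex set $W$. Call a subset of $W$ \emph{matchable} if it is the vertex set of a matching, possibly the empty one. Let $m_k(\Gamma)$ be the number of matchable sets of size $2k$. Ohsugi and Tsuchiya \cite[Sections 1 and 3]{OT}, building on work of K\'alm\'an and Postnikov, show that the polytope
\[
\Pi(\Gamma)=\conv\big(\{0\}\cup\{\one_v:v\in W\}\cup\{\one_x+\one_y:xy\in E(\Gamma)\}\big)
\]
has normalized volume $\sum_km_k(\Gamma)$.

\begin{theorem}\label{t:tie}
From a bipartite graph $\Gamma$ with $n-4$ vertices one can construct in polynomial time a strict rational metric $d$ on $n$ points, with exactly one tie, such that
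\begin{equation}\label{q:tie}
F_d(0)=\binom{2n-2}{n-1}-2^{n-3}\sum_{k\ge0}4^{-k}m_k(\Gamma).
\end{equation}
Computing $F_d(0)$ for strict rational metrics with exactly one tie is $\SP$-hard.
\end{theorem}

\begin{proof}
Let $L,R$ be the sides of $\Gamma$, let $W=L\cup R$, and let $X=W\cup\{a,a',b,b'\}$. Let $Z$ be the cycle $a,b,a',b'$. Start with the following distances, where $x\in L$ and $y\in R$:
\begin{itemize}
\item $20$ on the edges of $Z$ and on the pairs $ax$ and $by$;
\item $22$ on the pairs $bx$ and $ay$;
\item $23$ on the edges of $\Gamma$, and $25$ on all other pairs.
\end{itemize}
Number the pairs outside $Z$ by $i=1,2,\dots$ and add $2^{-i}/10$ to the $i$-th one. The resulting metric $d$ is strict. The alternating sum around an even cycle other than $Z$ is an integer plus a nonzero number of absolute value less than $1/10$. So $Z$ is the only tie.

\smallskip
\emph{Step 1: reduction to one face.} Let $\Phi$ be the face of $\LIP(X,d)$ on which the four arcs from $\{a,a'\}$ to $\{b,b'\}$ are tight. By Theorem \ref{t:GP}(b), the tight digraph of a vertex of $\LIP(X,d)$ is a tree unless the vertex lies in $\Phi$ or $-\Phi$, in which case $Z$ is its only cycle. Move $d$ slightly to a generic metric. This refines the normal fan to a simplicial fan with the same rays. The cone of a tree is unchanged. Among the generators of any other maximal cone there is a single linear relation, with two terms on each side, so that cone splits into exactly two. By Theorem \ref{t:GP}(c),
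\begin{equation}\label{q:step}
F_d(0)+2f_0^{\Phi}=\binom{2n-2}{n-1}.
\end{equation}

\emph{Step 2: the face $\Phi$.} Normalize $g\in\Phi$ by $g(b)=g(b')=0$ and $g(a)=g(a')=20$. Then
\[
20-d(a,v)\le g(v)\le d(b,v)\qquad\text{for }v\in W.
\]
Up to errors smaller than $1/10$, these ranges are $[0,22]$ on $L$ and $[-2,20]$ on $R$. Within them all other Lipschitz inequalities outside $Z$ hold strictly, except possibly $g(x)-g(y)\le d(x,y)$ for adjacent $x\in L$ and $y\in R$. Substitute $p_x=d(b,x)-g(x)$ and $p_y=g(y)-20+d(a,y)$. Then
\[
\Phi\cong\{p\in\R^W: 0\le p_v\le h_v\text{ for }v\in W,\ \ p_x+p_y\ge\kappa_{xy}\text{ for }xy\in E(\Gamma)\},
\]
where $h_v\ge22$ and $\kappa_{xy}=d(b,x)+d(a,y)-20-d(x,y)$ is within $1/10$ of $1$.

For $K\subseteq W$ let
\[
D_K=\{p\in\R_{\ge0}^K:p_x+p_y\ge\kappa_{xy}\text{ for }xy\in E(\Gamma[K])\}.
\]
If $p_v=h_v$, all edge inequalities at $v$ are strict. At a vertex of $D_K$, each coordinate is zero or occurs in a tight edge inequality, so it is less than $2$. Setting $K=\{v:p_v<h_v\}$ therefore gives a bijection from the vertices of $\Phi$ to the pairs formed by a set $K$ and a vertex of $D_K$.

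\smallskip
\emph{Step 3: the vertices of $D_K$.} The tight digraph of a vertex of $\Phi$ has exactly $n-4=|W|$ arcs outside $Z$. Hence exactly $|K|$ inequalities are tight at each vertex of $D_K$. Their normals, of the form $\one_v$ or $\one_x+\one_y$, are a lattice basis because $\Gamma$ is bipartite. The cones spanned by these bases are the inner normal cones of $D_K$, and they triangulate $\R^K_{\ge0}$.

Let $\mu$ lie in one of these cones, and expand it in the corresponding basis:
\[
\mu=\sum\lambda_{xy}(\one_x+\one_y)+\sum\lambda_v\one_v .
\]
By complementary slackness, this expansion maximizes $\sum\kappa_{xy}\lambda_{xy}$ among all nonnegative expansions of $\mu$ in the normals of $D_K$. If it did not also maximize $\sum\lambda_{xy}$, there would be an augmenting path in $\Gamma[K]$. The alternating sum of $\kappa$ along such a path is at least $1-2/10>0$, since each perturbation term occurs in it at most twice. This is a contradiction.

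So the expansion minimizes the sum of all coefficients, which is $\|\mu\|_1-\sum\lambda_{xy}$. It follows that $\mu\in\Pi(\Gamma[K])$ if and only if this sum is at most $1$. Thus $\Pi(\Gamma[K])$ meets each of our cones in a unimodular simplex. By the volume formula quoted above, the number of vertices of $D_K$ equals the number of matchable subsets of $K$. Summing over $K$ gives $f_0^\Phi=\sum_k2^{|W|-2k}m_k(\Gamma)$, and \eqref{q:step} yields \eqref{q:tie}.

\smallskip
\emph{Step 4: hardness.} A transversal matroid on $R$ can be presented by a graph $\Gamma$ in which $|L|$ equals the rank: keep only the vertices of $L$ covered by one maximum matching. It then has $m_{|L|}(\Gamma)$ bases. Obtain $\Gamma_j$ by attaching $j$ new leaves to each vertex of $L$. A matchable set of $\Gamma_j$ consists of a matchable set of $\Gamma$ together with some further vertices of $L$, each accompanied by one of its new leaves. Therefore
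\[
\sum_k4^{-k}m_k(\Gamma_j)=\sum_k4^{-k}m_k(\Gamma)\,(1+j/4)^{|L|-k}.
\]
Formula \eqref{q:tie} supplies the left-hand side for $j=0,\dots,|L|$, and interpolation gives $m_{|L|}(\Gamma)$.
\end{proof}

\section{The number of combinatorial types}\label{s:types}

The type of a tree-like metric is determined by its tree \cite{DH}. We finally ask how many types there are in general. As in \cite{GP}, the \emph{labeled type} of a metric on $X$ is the set $\HH(K_X)$. It determines the \emph{combinatorial type} in the sense of \cite{Ver}, which is the isomorphism class of the face poset of $P_d(X)$.

\begin{theorem}\label{t:types}
The metrics on an $n$-element set have at most $2^{O(n^3)}$ labeled types. The generic ones have at least $2^{(1/125-o(1))n^3}$ combinatorial types. Thus the number of types is $2^{\Theta(n^3)}$, with or without labels, and with or without the restriction to generic metrics.
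\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $M_k(d)$ be the set of all optimal bijections between subsets of $X$ of size at most $k$. By Theorem \ref{t:GP}(a), $M_n(d)$ determines the admissible sets of arcs. The maximal admissible sets are the tight digraphs of the vertices, and the other tight digraphs are their intersections. So $M_n(d)$ determines the labeled type. Note that $M_1(d)$ does not depend on $d$.

Fix a value of $M_k$. For all $I,J$ with $|I|=|J|\le k$, choose a bijection $I\to J$ in $M_k$ and let $\Lambda_{I,J}$ be its cost, viewed as a linear form in the $D=\binom n2$ distances. For every metric with this value of $M_k$, the number $\Lambda_{I,J}(d)$ is the optimal cost. For each $I$ with $k<|I|\le2k$, fix a partition $I=I_1\sqcup I_2$ into parts of size at most $k$. A bijection $\pi:I\to J$ is optimal if and only if its restrictions to $I_1$ and $I_2$ lie in $M_k$ and the set $J_1=\pi(I_1)$ minimizes
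\[
\Lambda_{I_1,J_1}(d)+\Lambda_{I_2,J\setminus J_1}(d).
\]
Hence $M_{2k}(d)$ is determined by $M_k(d)$ and the signs of at most $b_k^4$ linear forms, where $b_k=\sum_{j\le2k}\binom nj$. There is one form for each choice of $I$, $J$ and two candidates for $J_1$.

Any $N$ linear forms on $\R^D$ realize at most $\sum_{j\le D}2^j\binom Nj\le(2N+1)^D$ sign vectors. Letting $k$ run over the powers of two less than $n$, we find that the binary logarithm of the number of labeled types is at most
\[
D\sum_k(2+4\log_2b_k).
\]
For $2k\le n$ we have $\log_2b_k\le2k\log_2(en/2k)$, and these terms add up to at most $\sum_{j\ge0}2^{-j}n\log_2(2^{j+1}e)=O(n)$. At most one further value of $k$ occurs, and for it $\log_2b_k\le n$. The bound is therefore $O(n^3)$.

\smallskip
\emph{Lower bound.} Let $m=\lfloor(n-2)/5\rfloor$ and choose $5m+2$ distinct points
\[
a_1,\dots,a_m,\quad b_1,\dots,b_m,\quad x_1^0,x_1^1,\dots,x_m^0,x_m^1,\quad y_0,\dots,y_m,\quad z .
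\]
Take any $m\times m$ matrix $(c_{ij})$ with entries in $\{\frac12,\frac32,\dots,2^m-\frac12\}$; there are $2^{m^3}$ of them. Define a symmetric function $c$ on pairs of distinct points by
\begin{gather*}
c(a_i,b_j)=c_{ij},\qquad c(x_k^s,y_k)=s\,2^{k-1},\\
c(a_i,y_0)=c(x_k^s,y_{k-1})=c(z,y_m)=c(z,b_j)=0,
\end{gather*}
and $c=2^m$ on all other pairs. Then $2^{m+1}+c$ is a strict metric. Perturb its values by less than $1/4$ in total so as to obtain a strict metric $d$ without ties. By Theorem \ref{t:GP}(b), $d$ is generic.

Fix $i$, $j$ and $s\in\{0,1\}^m$, and put
\[
I=\{a_i,x_1^{s_1},\dots,x_m^{s_m},z\},\qquad J=\{y_0,\dots,y_m,b_j\}.
\]
The pairs in $I\times J$ with $c<2^m$ form the single cycle
\[
a_i,\ y_0,\ x_1^{s_1},\ y_1,\ \dots,\ x_m^{s_m},\ y_m,\ z,\ b_j .
\]
Its perfect matching containing $a_ib_j$ has $c$-cost $c_{ij}$, and the other one has $c$-cost $\sum_ks_k2^{k-1}$. Every other bijection $I\to J$ has $c$-cost at least $2^m$. So the optimal bijection for $d$ sends $a_i$ to $b_j$ if and only if $c_{ij}<\sum_ks_k2^{k-1}$.

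By Theorem \ref{t:GP}(a), the labeled type tells us whether this happens. Letting $s$ vary, we recover $c_{ij}$. Thus there are at least $2^{m^3}$ generic labeled types. Finally, the labeled type of a strict metric is determined by its combinatorial type and a labeling of the $n(n-1)$ vertices of $P_d(X)$ by arcs. Each combinatorial type therefore accounts for at most $(n^2)!=2^{O(n^2\log n)}$ of these labeled types.
\end{proof}

\end{document}
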